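# Pressure of strongly interacting Fermi gases in the two-dimensional limit of transverse confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-component Fermi gas with zero-range *s*-wave attraction is considered in a transverse harmonic potential of frequency $\omega_z$. We prove that its pressure approaches that of the strictly 2D gas with the same dimer binding energy. The difference decreases at least as a power of $\mathcal E/\hbar\omega_z$, where $\mathcal E$ bounds the chemical potentials, the temperature, and the binding energy. The estimate holds in the thermodynamic limit at any coupling and polarization, down to zero temperature, and requires no approximation to the 2D equation of state. The population of excited transverse levels and the transverse excitation of colliding pairs are also bounded. Strong many-body interaction is therefore compatible with 2D kinematics.

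## I. Introduction

Experiments on 2D Fermi gases use atoms that collide in three dimensions, while most first-principles calculations treat a strictly planar gas [1–3]. For two atoms, the quasi-2D (Q2D) and 2D problems are related exactly [4,5]. In the strongly interacting gas the pairs overlap, and two-body theory alone does not justify the replacement.

Martiyanov, Barmashova, Makhalov, and Turlapov [6] measured pressure profiles of trapped gases and found them close to 2D Monte Carlo predictions at strong coupling. They inferred that the kinematics of pairs may remain 2D. They left the question open, noting that such a test relies on a 2D model known to be correct. Dyke *et al.* [7] concluded from expansion measurements that 2D kinematics requires a binding energy $E_b$ much smaller than the Fermi energy $E_F$.

Confinement corrections have been calculated in mean-field theory [8] and in effective-range models [9–11], using many-body approximations. Rigorous reduction from 3D to 2D is known for dilute repulsive bosons [12]. For zero-range fermions, Goto [13] recently proved stability in 2D and in 3D separately. We know of no proof that connects the Q2D and 2D equations of state at strong coupling.

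This article gives such a proof. Both pressures are enclosed between the same two auxiliary pressures, which are then shown to be close. Sections II and III define the models and state the result, and Sec. IV contains the proof. Pressure profiles are compared in Sec. V, and kinematic dimensionality is discussed in Sec. VI. Section VII concludes.

## II. Model system

We set $\hbar=k_B=2m=1$ and $\omega=\omega_z$. Positions are $x=(\rho,z)$, with $\rho$ in a periodic square of area $A$. The one-body Hamiltonian $h$ has eigenfunctions $e^{ik\cdot\rho}\phi_n(z)$ and eigenvalues $k^2+n\omega$. The coordinate $z$ is scaled so that $\chi=\phi_0^2$ obeys $\int\chi=\int\chi^2=1$; then $\max\chi=\sqrt2$.

Let $a(u)$ and $b(u)$ annihilate atoms of the two species in the orbital $u$. Their operator norm is $\|u\|$, which we call the Pauli bound. Let $K(e)$ be the second quantization of a one-body operator $e$, summed over species. The Hamiltonian is

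$$
H=K(h)-\mu_aN_a-\mu_bN_b-g_0\int d^3x\,B^\dagger(x)B(x),\qquad B(x)=b(v_x)a(v_x),\tag{1}
$$

with $v_x=e^{-sh}\delta_x$. The zero-range limit is $s\to0$, and all bounds below are uniform in this limit. The 2D model is obtained by deleting the levels $n\ge1$.

We consider density matrices $\varrho$ that commute with $N_a$, $N_b$, and the planar momentum. They are represented by the vector $\Psi=\varrho^{1/2}$ with the Hilbert–Schmidt norm. Extensive quantities are given per unit area. In particular, $n$ is the total density, $S$ the entropy, and $\Omega[\varrho]=\langle H\rangle-TS$. The pressure is $P=-\min\Omega$.

The pair amplitude is $\xi(x)=g_0B(x)\Psi$. Norms of such fields include the transverse integral, so that $\|\xi\|^2=\int dz\|\xi(x)\|^2$. This quantity is proportional to Tan's contact.

## III. Two-body interactions

Let $\mathcal M_t(z,z')=\sum_ne^{-n\omega t}\phi_n(z)\phi_n(z')$. The center-of-mass motion of two atoms separates. As a result, the integral operator with kernel $\mathcal M_t(z,z')^2$ has the largest eigenvalue

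$$
\beta(t)=(1-e^{-2\omega t})^{-1/2}.
$$

Its eigenfunction is $\chi$, the center-of-mass ground state. In the 2D model $\beta=1$. In either model the dimer has binding energy $E_b>0$ when

$$
\frac1{g_0}=\int_0^\infty dt\,e^{-E_bt}\,\frac{\beta(t+2s)}{8\pi(t+2s)}.\tag{2}
$$

For $s\to0$, the Q2D case gives the standard relation between $E_b$ and the 3D scattering length [4,5]. The two models are compared at equal $E_b$.

Let $n_{\rm exc}$ be the density of atoms in the levels $n\geq1$. Let $\xi_\perp$ be the part of $\xi$ orthogonal to $\chi(z)$.

**Theorem.** *There are absolute constants $C,\theta>0$ with the following property. Let $\mathcal E\ge\max(|\mu_a|,|\mu_b|,T,E_b)$ and $\omega\ge C\mathcal E$, and let $0<s\le1/\omega$ in each model. Then, in equilibrium and up to terms that vanish as $A\to\infty$,*

$$
|P_{\rm Q2D}-P_{\rm 2D}|\le C\mathcal E^2(\mathcal E/\omega)^\theta,\tag{3}
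$$

$$
n_{\rm exc}\le C\mathcal E^2/\omega,\qquad \|\xi_\perp\|^2\le C\mathcal E^2(\mathcal E/\omega)^\theta.\tag{4}
$$

## IV. Bounds on the pressure

We set $\mathcal E=1$ and take $T>0$. The case $T=0$ follows as a limit at fixed $A$. Momentum sums are written as integrals, since $A\to\infty$ is taken first. The symbols $c$, $C$, $O$, and $\lesssim$ refer to absolute constants. The two models are treated together; in the 2D model, $\omega$ is only a large parameter.

Write $\mathcal M'_t$ for $\mathcal M_t$ without its $n=0$ term. Mehler's formula gives $\beta(t)\lesssim1+(\omega t)^{-1/2}$ and, in the Q2D model,

$$
\begin{gathered}
\mathcal M_{2t}(z,z)\le\sqrt2\,\beta(2t)\le\beta(t)+C\min(1,\sqrt{\omega t}),\\
\mathcal M'_{2t}(z,z)\lesssim e^{-\omega t}\beta(t),\qquad \int dz'\,\chi(z')|\mathcal M'_t(z,z')|\lesssim e^{-\omega t/2}.
\end{gathered}\tag{5}
$$

### A. Stability with a remainder

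Without its remainder, the first lemma is a stability bound of the type that Goto [13] obtained by reflection positivity. We need the remainder and therefore complete squares of cubic operators, a technique used in other settings in Refs. [14,15].

Let $u_x=F\delta_x$, where $0\le F(k,n)\le1$ is rapidly decreasing. Let $e(k,n)$ grow at most linearly in $h$, with $e\ge e_0>0$ where $F\ne0$. Both functions are even in $k$. For a bounded weight $\Delta(z)>0$, define

$$
W=\int_0^\infty dt\int d^3x\,\Delta(z)\,e^{-te}|u_x\rangle\langle u_x|e^{-te},\qquad u_x^\eta=e^{-\eta W}u_x .
$$

Then $\|W\|\le\max\Delta/2e_0$.

**Lemma 1.** *For any translation-covariant field of vectors $\xi(x)$,*

$$
\langle K(e)\rangle-2\,\mathrm{Re}\langle\xi,b(u)a(u)\Psi\rangle+\int dz\,\frac{\langle u_x,Wu_x\rangle}{\Delta}\|\xi(x)\|^2\ge R,\tag{6}
$$

*where $R=\int_0^\infty d\eta\int dz\,\Delta\,(\|Z_a\|^2+\|Z_b\|^2)$ and*

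$$
Z_a=a(u_x^\eta)\Psi-b^\dagger(Wu^\eta_x)\xi/\Delta,\qquad Z_b=b(u_x^\eta)\Psi+a^\dagger(Wu^\eta_x)\xi/\Delta .
$$

*Proof.* Expand the squares. Since $eW+We=\int d^3x\,\Delta|u_x\rangle\langle u_x|$,

$$
\int d^3x\,\Delta|u^\eta_x\rangle\langle u^\eta_x|=-\partial_\eta\big(e^{-\eta W}e\,e^{-\eta W}\big).
$$

The terms without $\xi$ are therefore at most $\langle K(e)\rangle$. The mixed terms contain $\partial_\eta[b(u^\eta_x)a(u^\eta_x)]$. They integrate to the second term of (6), because $W$ is injective on the modes with $F\neq0$. For the remaining terms, use the Pauli bound and $2\int d\eta\|Wu_x^\eta\|^2=\langle u_x,Wu_x\rangle$. ∎

Let $\nu(\lambda)$ be the density of atoms with $h\ge\lambda$, and put $\tilde\lambda=\min(\lambda,\sqrt{\lambda\omega})$. Define

$$
Q=n+\|g_0B\Psi\|^2+\sup_{\lambda\ge1}\tilde\lambda\,\nu(\lambda).
$$

**Lemma 2.** *Every finite-energy state obeys $Q\lesssim1+\max(\Omega[\varrho],0)$. The entropy of any set of modes with $h\ge\lambda\ge1$ is $\lesssim(1+Q)\lambda^{-1/4}$.*

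*Proof.* Apply Lemma 1 with $u=v$, $\xi=g_0B\Psi$, $\Delta(z)\downarrow\|\xi(x)\|$, and $e=h+\kappa-\frac12\tilde\lambda\,\mathbb 1(h\ge\lambda)$. The third term of (6) is bounded by the expectation of $(e_1+e_2)^{-1}$ in the two-body vector $\int d^3x\,\Delta\,v_x\otimes v_x$. With $E=h_1+h_2$,

$$
\frac1{e_1+e_2}\le\frac1{E+2\kappa}+\frac{8\tilde\lambda}{(E+\lambda)^2}.
$$

That term is thus at most

$$
\|\xi\|^2\int_0^\infty dt\,\big(e^{-2\kappa t}+8\tilde\lambda te^{-\lambda t}\big)\frac{\beta(t+2s)}{8\pi(t+2s)}\le\Big(\frac1{g_0}-c\ln\kappa+C\Big)\|\xi\|^2 .
$$

For a large absolute $\kappa$ we obtain

$$
\|\xi\|^2+\tfrac12\tilde\lambda\nu(\lambda)\le\langle H\rangle+(\kappa+1)n.
$$

The exclusion principle gives $n\le C\lambda+\nu(\lambda)$ for $\lambda\le\omega$. Taking here a large fixed $\lambda$ yields $Q\lesssim1+\max(\langle H\rangle,0)$.

The entropy of a set of modes with occupations $n_\alpha$ is at most $\sum_\alpha(h_\alpha^{1/4}n_\alpha+e^{-h_\alpha^{1/4}})$. Summing over dyadic energy shells proves the entropy claim. It also gives $S\lesssim\lambda^{5/4}+Q\lambda^{-1/4}$ for $1\le\lambda\le\omega$, so that $\langle H\rangle$ may be replaced by $\Omega$. ∎

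The vacuum has $\Omega=0$, so $Q\lesssim1$ in equilibrium. This proves the first bound in (4).

### B. Separation of scales

Fix a small absolute $\epsilon>0$, and then take $\omega$ large. Implicit constants do not depend on $\epsilon$. Put

$$
\ell=\ln\omega,\quad M=\omega^\epsilon,\quad\Lambda^2=\omega/M,\quad\tau=M/\Lambda^2,\quad J=\lfloor\epsilon\ln M\rfloor,\quad\delta=\omega^{-\epsilon^2}.
$$

The errors $\ell^CM^{-1/8}$ and $e^{-J}$ are both $O(\delta)$.

The *low* modes have $n=0$ and $k\in\square=[-\Lambda,\Lambda]^2$. All other modes are *high* and have $h\ge\Lambda^2$. Let $f(k)$ and $\bar f(k)$ be products of one-dimensional trapezoids. The first falls from 1 to 0 between $(1-1/M)\square$ and $\square$, and the second between $\square$ and $(1+1/M)\square$. Decompose

$$
v_x=\phi_0(z)(l_\rho+l'_\rho)+u_x,
$$

where $l$ and $l'$ have Fourier symbols $f$ and $e^{-sk^2}\bar f-f$. The orbital $u_x$ contains only high modes.

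Write $\psi(\rho)$ for either of the low fields $a(\rho)=a(l_\rho)$ and $b(\rho)=b(l_\rho)$. Let $\psi_t=e^{t\nabla^2}\psi$ be its Gaussian average, and let $B_t(\rho)=b_t(\rho)a_t(\rho)$. Then

$$
B=\chi B_0+B_\times+B_h+B_e,
$$

where $B_\times=\phi_0[b(\rho)a(u_x)+b(u_x)a(\rho)]$, $B_h=b(u_x)a(u_x)$, and $B_e$ collects the terms containing $l'$.

We need the kernels

$$
c_t(\rho-\rho')=\{\psi_t(\rho),\psi^\dagger(\rho')\},\qquad q_t(x,x')=\langle u_x,u_{x',t}\rangle,\qquad u_{x,t}=e^{-th}u_x.
$$

With $\bar t=t+\Lambda^{-2}$ and $r(t)=\|c_t\|_2^2$,

$$
\begin{gathered}
r(t)+\|\psi_t\|^2\lesssim1/\bar t,\qquad\|u_{x,t}\|^2\lesssim\beta(t)/t,\\
\|c_t\|_1\lesssim1+\ell^4e^{-ct\Lambda^2},\qquad\int d^3x'\,\chi(z')|q_t(x,x')|\lesssim\ell^4e^{-ct\Lambda^2}.
\end{gathered}\tag{7}
$$

The second line follows from (5) and two facts. A trapezoid of relative edge width $1/M$ has a kernel of $L^1$ norm $\lesssim\ln M$. The symbol $e^{-tk^2}$, smoothly removed for $|k|<\Lambda/4$, has a kernel of $L^1$ norm $\lesssim e^{-ct\Lambda^2}$.

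Define

$$
\frac1g=\int_\square\frac{d^2k}{(2\pi)^2}\frac1{2k^2+E_b},\qquad G_*=\int_{k\notin\square}\frac{d^2k}{(2\pi)^2}\int_{2s}^\infty dt\,e^{-2k^2t}\beta(t).
$$

Then $g\lesssim1/\ell$ and $g\ln M\lesssim\epsilon$. Splitting the momentum integral in (2) leaves errors of order $s\Lambda^2$, $\Lambda^2/\omega$, and $\Lambda^{-2}$. Hence

$$
1/g_0=1/g+G_*+O(1/M).\tag{8}
$$

Finally, introduce a smoothed pair field $\zeta$ and its defect $D$:

$$
\zeta=g_\tau B_\tau,\qquad\frac1{g_\tau}=\frac1g-\int_0^\tau r(t)\,dt,\qquad D=gB_0-\zeta .
$$

Here $g\le g_\tau\le2g$. Let $K_l$ be the kinetic energy of the low modes. On these modes we define

$$
\begin{gathered}
H_\Lambda=K_l-\mu_aN_a-\mu_bN_b-g\int d^2\rho\,B_0^\dagger B_0,\\
H^+=H_\Lambda+\frac1g\int d^2\rho\,D^\dagger D,\qquad H^-=H_\Lambda-\gamma\int d^2\rho\,D^\dagger D,
\end{gathered}\tag{9}
$$

with $\gamma=C_1J$ and an absolute constant $C_1$ fixed below. Their equilibrium grand potentials $\Omega^\pm$ are the same for the Q2D and 2D models.

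Let $X_p$ be the supremum of $\|\psi(\rho_1)\cdots\psi(\rho_p)\Psi\|$ over positions and species. It also bounds products of Gaussian averages of the fields.

**Lemma 3.** *In any state, $X_2^2\lesssim\ell(\langle K_l\rangle+n)\lesssim\ell^2Q$, and*

$$
\|B_e\Psi\|\lesssim M^{-1/4}\sqrt Q,\qquad|\langle\chi\zeta\Psi,B_\times\Psi\rangle|\lesssim\ell M^{-1/8}Q.
$$

*Proof.* Split the low fields into shells $|k|\sim2^i$ with densities $n_i\lesssim4^{-i}Q$, the first shell being $|k|\le1$. In each product, apply the Pauli bound to the lower shell. This gives $X_2\lesssim\sum_i2^i\sqrt{n_i}$, and there are $O(\ell)$ shells.

The edge field obeys $\|l'\|\lesssim\Lambda M^{-1/2}$ and $\|\psi(l')\Psi\|\lesssim\sqrt Q/\Lambda$. Its product with shell $i$ contributes at most $C\sqrt Q\min(2^i/\Lambda,\Lambda M^{-1/2}2^{-i})$. These terms sum to $O(M^{-1/4}\sqrt Q)$. Its product with a high or an edge field contributes $O(M^{-1/2}\sqrt Q)$.

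For the last bound, note that $\|\zeta\Psi\|+\sqrt\tau\|\nabla\zeta\Psi\|\lesssim X_2$. Split $B_\times\Psi$ into three parts.

1. The part with a level $n\ge1$ has norm $\lesssim\Lambda\sqrt{Q/\omega}$.
2. In the rest, the part whose low momentum lies within $\Lambda M^{-1/4}$ of the boundary of $\square$ has norm $\lesssim M^{-1/8}\sqrt Q$.
3. What remains has norm $\lesssim\sqrt Q$ and pair momentum at least $\Lambda M^{-1/4}$. The component of $\zeta\Psi$ at such momenta has norm $\lesssim M^{-1/4}X_2$. ∎

### C. Lower bound on the grand potential

Let $\Psi$ be the equilibrium state of $H$, and put $j=\xi-g\chi B_0\Psi$. We show that

$$
\Omega\ge\Omega^-+\|j\|^2/2g-C\delta.\tag{10}
$$

Apply Lemma 1 to the high orbitals $u_x$ with $e=h$. Take $\Delta=\chi+1/M$ in the Q2D model and $\Delta=\chi$ in the 2D model. Then $\|W\|\le\Lambda^{-2}$, and

$$
\frac{\langle u_x,Wu_x\rangle}{\Delta(z)}\le G_*+w(z),\qquad w=\frac{C\ln M}{1+M\chi},\qquad\|Wu_x\|^2\lesssim\frac{\Delta(z)}{\Lambda^2}.\tag{11}
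$$

To verify (11), write $\langle u_x,Wu_x\rangle=\int dt\int d^3x'\,\Delta(z')q_t(x,x')^2$ and use Plancherel's formula in $\rho'$. For $k$ outside $(1+1/M)\square$, the weight $\chi$ contributes at most $G_*\chi(z)$. By (5), the weight $1/M$ contributes at most $(G_*+C\ln M)/M$. The other momenta involve either $\mathcal M'$ or a strip of area $O(\Lambda^2/M)$, and they contribute $O(1/M)$. In the 2D model the total is at most $G_*\chi$.

The same splitting gives $\int d^3x'\Delta q_t^2\lesssim\Delta(z)\beta(t)/t$. The last bound in (11) then follows from $\|Wu_x\|\le\int dt\,e^{-t\Lambda^2}\|\Delta q_t(\cdot,x)\|_2$.

The interaction energy equals $\|\xi\|^2/g_0-2\,\mathrm{Re}\langle\xi,B\Psi\rangle$. Using (6), (8), (11), and Lemma 3, and completing the square in $B_0$, we find

$$
\langle H\rangle\ge\langle H_\Lambda\rangle+\frac{\|j\|^2}g+R-\int dz\,w\|\xi(x)\|^2-2\,\mathrm{Re}\langle\xi,B_\times\Psi\rangle-C\delta.\tag{12}
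$$

Since $\int w\chi^2\lesssim(\ln M)/M$, the term with $w$ is $\lesssim\|j\|^2\ln M+\delta$. Writing $\xi=\chi\zeta\Psi+j+\chi D\Psi$ and using Lemma 3, we also have

$$
|\langle\xi,B_\times\Psi\rangle|\le(\|j\|+\|D\Psi\|)\,\|B_\times\Psi\|+C\delta.\tag{13}
$$

It remains to control $\|B_\times\Psi\|$. Consider $\Xi(\eta)=\phi_0\,b(\rho)a(u_x^\eta)\Psi$, whose value at $\eta=0$ is one of the two terms of $B_\times\Psi$. The exclusion principle gives $b(\rho)B_0(\rho)=0$, so that $b(\rho)\xi=b(\rho)j$. Therefore

$$
\Xi(\eta)=\phi_0\,b(\rho)Z_a-\phi_0\,b^\dagger(Wu_x^\eta)\,b(\rho)\,j/\Delta .
$$

By (11) and $\chi\le\Delta$,

$$
\|\Xi(\eta)\|^2\lesssim\Lambda^2\int dz\,\Delta\|Z_a\|^2+\|j\|^2.\tag{14}
$$

Thus $R$ controls an average of $\Xi$ over $\eta$, from which we recover $\Xi(0)$.

The $J$th derivative obeys $\|\partial_\eta^J\Xi\|\lesssim\Lambda\|W\|^J\sqrt{\nu(\Lambda^2)}\lesssim\Lambda^{-2J}$. On $[0,\eta_0]$ with $\eta_0=J\Lambda^2/e^2$, the function $\Xi$ therefore differs from its Taylor polynomial of degree $J-1$ by $O(e^{-J})$. Expansion in Legendre polynomials shows that any polynomial $p$ of that degree obeys

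$$
\|p(0)\|^2\le\frac{J^2}{\eta_0}\int_0^{\eta_0}\|p\|^2d\eta.
$$

Combining this with (14), and treating the other term of $B_\times$ in the same way, gives

$$
\|B_\times\Psi\|^2\lesssim JR+J^2\|j\|^2+J^2e^{-2J}.
$$

Twice the right side of (13) is then at most $R+C_1J(\|j\|^2+\|D\Psi\|^2)+C\delta$. This fixes $C_1$. For small $\epsilon$ we have $C_1J+C\ln M\le1/2g$, and (12) becomes

$$
\langle H\rangle\ge\langle H^-\rangle+\|j\|^2/2g-C\delta.
$$

By subadditivity and Lemma 2, $S$ exceeds the entropy of the low modes by at most $C\Lambda^{-1/2}$. The variational principle for $H^-$ proves (10).

### D. Closeness of the auxiliary potentials

Now let $\Psi$ be the equilibrium state of $H^-$. The variational principle gives

$$
\Omega^+-\Omega^-\le(1/g+\gamma)\|D\Psi\|^2.\tag{15}
$$

We bound $D\Psi$ in four steps.

**Step 1: the two-body amplitude.** By Lemma 3,

$$
\gamma\|D\Psi\|^2\le C\gamma g^2X_2^2\le\tfrac12\vartheta(\langle K_l\rangle+n),\qquad\vartheta=CJ/\ell<\tfrac12.
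$$

Apply Lemma 1 to the orbitals $\phi_0l_\rho$, with $\Delta=\chi$ and $e=(1-\vartheta)(k^2+\kappa)$. For $\kappa=e^{C'J}$ with large $C'$, the coefficient $\int f^4(2e)^{-1}d^2k/(2\pi)^2$ is at most $1/g$. Hence $g\|B_0\Psi\|^2\le\langle K(e)\rangle$, and

$$
\tfrac12\vartheta\langle K_l\rangle-(\kappa+2)n\le\langle H^-\rangle\le S.
$$

Use the entropy inequality from the proof of Lemma 2, together with $n\le C\lambda+\langle K_l\rangle/\lambda$. This gives $\langle K_l\rangle+n\lesssim(\kappa/\vartheta)^C$, so that

$$
X_2\lesssim e^{CJ}\le M^{C\epsilon}.\tag{16}
$$

**Step 2: equations of motion.** The interaction $V$ of either $H^-$ or $H^+$ has the form

$$
V=\int d^2y\int d\pi(r)\,a^\dagger(y+r_1)b^\dagger(y+r_2)b(y+r_3)a(y+r_4),
$$

where the signed measure $\pi$ has total variation $\lesssim g$. Let $O_t=\psi_t(\rho_1)\cdots\psi_t(\rho_p)$ with $2\le p\le4$. After normal ordering, $[V,O_t]\Psi$ consists of double and single contractions.

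The double contractions have norm $\lesssim g\,r(t)X_p$. A single contraction is, up to shifts, $\int d^2y\,c_t(\rho-y)\psi^\dagger(y)\Phi(y)$, where $\Phi=\psi\psi\,\psi_t^{p-1}\Psi$. Anticommuting the fields in its squared norm gives

$$
\Big\|\int c_t\,\psi^\dagger\Phi\Big\|\le\|c_t\|_2\sup_y\|\Phi(y)\|+\|c_t\|_1\sup_{y,y'}\|\psi(y')\Phi(y)\|.
$$

Apply the Pauli bound to one or two of the factors $\psi_t$. For $p=3,4$ this yields

$$
\|[V,O_t]\Psi\|\lesssim\frac{gX_p}{\bar t}+g\|c_t\|_1\min\Big(\frac{X_p}{\bar t},\frac{X_{p+1}}{\sqrt{\bar t}}\Big),\tag{17}
$$

and for $p=2$,

$$
[V,O_t]\Psi=\text{double contraction}+O\big(g\ell^4X_3/\sqrt{\bar t}\big).\tag{18}
$$

These two estimates hold in any state.

Let $L$ and $\mathbf P$ denote commutation with $H^-$ and with the total momentum. They are commuting self-adjoint operators that annihilate $\Psi$. With $\mu_O$ the sum of the chemical potentials of the fields in $O_t$,

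$$
\partial_tO_t\Psi=(L-\mu_O)O_t\Psi-[V,O_t]\Psi.\tag{19}
$$

Put $\tau_1=M^2\tau$ and $\Pi_0=\mathbb 1(L\ge-1/\tau_1)$. Since $e^{-L/2T}O\Psi=\Psi O$, we have $\|(1-\Pi_0)O\Psi\|\le e^{-1/2\tau_1}\|O\|$. Such terms are smaller than any power of $1/\omega$ and are omitted below. Integrating (19) with the factor $e^{-tL}\Pi_0$ gives

$$
\|O_0\Psi\|\lesssim\tau_1^{-1/2}X_{p-1}+\tau_1X_p+\int_0^{\tau_1}dt\,\|[V,O_t]\Psi\|.\tag{20}
$$

**Step 3: suppression of three-body amplitudes.** The factor $\ell^4$ in (7) prevents us from closing (20) at once, so we first treat $p=4$.

Convolve each field with a product of trapezoids supported in $(1-1/M)\square$, of relative edge width $\ell^{-10}$. This changes the field by $O(\Lambda\ell^{-5})$ in operator norm. The new convolution and contraction kernels have $L^1$ norms $\lesssim1+(\ln\ell)^Ce^{-ct\Lambda^2}$. The derivation of (17) and (20), applied to the new fields, gives

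$$
X_4\lesssim(\ln\ell)^C\big(\Lambda\ell^{-5}+\tau_1^{-1/2}\big)X_3+\big[g\ln M+(g+\tau_1)(\ln\ell)^C\big]X_4 .
$$

The bracket is $O(\epsilon)$, so $X_4\lesssim\ell^{-4}\Lambda X_3$.

Now take $p=3$ with the original fields. In (17), use the second entry of the minimum for the term $\ell^4e^{-ct\Lambda^2}$ of $\|c_t\|_1$. Its integral is $\lesssim g\ell^4X_4/\Lambda\lesssim gX_3$. The rest of (17) integrates to $O(\epsilon X_3)$. Therefore

$$
X_3\lesssim\tau_1^{-1/2}X_2.\tag{21}
$$

**Step 4: the defect.** Put $\sigma=1/(M\tau)$ and $\Pi=\mathbb 1(L+\mathbf P^2/4>\sigma)$. Let $X^\Pi=\sup\|\Pi\,b(\rho')a(\rho)\Psi\|$.

For two fields with momenta $k$ and $k'$,

$$
t(k^2+k'^2)=\tfrac t2(k^2+k'^2)+\tfrac t4(k+k')^2+\tfrac t4(k-k')^2.
$$

Hence $O_t\Psi$ equals $e^{-t\mathbf P^2/4}$ applied to a Gaussian average of vectors $O_{t/2}\Psi$ over relative positions. By translation invariance, the same holds for $[V,O_t]\Psi$. Integrate (19) over $0<t<\infty$ with the factor $e^{-tL}\Pi$, and use (18):

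$$
X^\Pi\lesssim\int_0^\infty dt\,e^{-\sigma t}\Big[\Big(1+\frac g{\bar t}\Big)X^\Pi+\frac{g\ell^4X_3}{\sqrt{\bar t}}\Big].
$$

The coefficient of $X^\Pi$ on the right is $O(\epsilon)$. By (21), $X^\Pi\lesssim\ell^4M^{-1/2}X_2$. Moreover, $\|\Pi D\Psi\|\lesssim gX^\Pi$.

On the range of $\Pi_0(1-\Pi)$, both $|L|$ and $\mathbf P^2$ are $O(\sigma)$. There we integrate (19) for $O_t=B_t$ over $0<t<\tau$. The double contraction is

$$
g\,r(t,\mathbf P)B_0\Psi+O\big(\gamma g\,r(t)\|D\Psi\|\big),
$$

where $r(t,P)$ is the Fourier transform of $c_t^2$. It obeys $|r(t,P)-r(t)|\lesssim|P|\,\|\nabla\hat c_t\|_1\lesssim|P|/\sqrt{\bar t}$. By the definition of $g_\tau$,

$$
B_\tau-B_0+gB_0\int_0^\tau r\,dt=-D/g_\tau.
$$

The other terms of the integrated equation are $O(\sqrt{\sigma\tau}X_2+g\ell^4\sqrt\tau X_3)$. Adding the two spectral regions, we obtain

$$
\|D\Psi\|/g\lesssim\ell^4M^{-1/2}X_2+\gamma g\ln M\,\|D\Psi\|.
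$$

Since $\gamma g^2\ln M\lesssim\epsilon^3$, the last term can be absorbed. Equations (15) and (16) now give, for small $\epsilon$,

$$
\Omega^+-\Omega^-\lesssim\ell^8M^{C\epsilon-1}\lesssim\delta.\tag{22}
$$

### E. Upper bound on the grand potential

We attach high pairs to the low states by a coupled-cluster exponential [16]. Define

$$
Y(\rho)=\int_0^\infty dt\int dz\,\chi\,b(u_{x,t})a(u_{x,t}),\qquad\mathcal Y=\int d^2\rho\,Y^\dagger(\rho)\zeta(\rho).
$$

Let $\mathcal S$ be the image under $e^{\mathcal Y}$ of the states with no high atoms. This finite-dimensional space is invariant under

$$
H'=e^{\mathcal Y}H^+e^{-\mathcal Y}=H^++[\mathcal Y,H^+]+\tfrac12[\mathcal Y,[\mathcal Y,H^+]].\tag{23}
$$

The series terminates because each term of $H^+$ has at most two creation operators.

In each sector of atom numbers and momentum, choose an orthonormal basis of $\mathcal S$ in which $H'$ is triangular. Its diagonal entries are the eigenvalues of $H^+$. Give the basis vectors the corresponding Gibbs weights. The resulting trial state $\Psi$ obeys $\langle H'\rangle-TS=\Omega^+$ exactly. Below, $Q$ and $X_p$ refer to this state.

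The interaction energy is at most $\|\zeta\Psi\|^2/g_0-2\,\mathrm{Re}\langle\chi\zeta\Psi,B\Psi\rangle$. Let $K_h$ be the part of $K(h)$ in the high modes. Then $[K_h,Y^\dagger]=\int dz\,\chi B_h^\dagger$, so that $\langle K_h\rangle=\mathrm{Re}\langle\chi\zeta\Psi,B_h\Psi\rangle$. With (8) and Lemma 3,

$$
\langle H\rangle\le\langle H^+\rangle+G_*\|\zeta\Psi\|^2-\mathrm{Re}\langle\chi\zeta\Psi,B_h\Psi\rangle+C\delta Q.\tag{24}
$$

**High modes.** On $\mathcal S$ we have $a(u_{x,t})\Psi=U_t(x)\Psi$, where

$$
U_t(x)=[a(u_{x,t}),\mathcal Y]=\int_0^\infty dt'\int d^3x'\,\chi(z')q_{t+t'}(x,x')\,b^\dagger(u_{x',t'})\zeta(\rho').
$$

Equation (7) and $\|\zeta\|\lesssim1/\tau$ give $\|U_t\|\lesssim\ell^4(\Lambda/M)e^{-ct\Lambda^2}$. In the identity

$$
B_h\Psi=\{b(u_x),U_0\}\Psi-U_0\,b(u_x)\Psi,
$$

the last term therefore has norm $\lesssim\ell^4\sqrt Q/M$.

The first term, projected on $\chi$, multiplies the component of $\zeta\Psi$ with pair momentum $P$ by $G(P)$. This is the planar Fourier transform of $\int dt\,dz\,dz'\,\chi(z)\chi(z')q_t^2$, and only $|P|\lesssim\Lambda$ occurs.

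The function $G(P)$ is an integral over $t$ and the relative momentum $p$, with a nonnegative integrand. When both momenta $P/2\pm p$ lie outside $(1+1/M)\square$, the integrand is $e^{-(t+2s)(2p^2+P^2/2)}\beta(t+2s)$. Dropping the other momenta gives

$$
G_*-G(P)\lesssim1/M+|P|/\Lambda.
$$

Since $\|\nabla\zeta\Psi\|\lesssim\Lambda M^{-1/2}X_2$, the two middle terms of (24) add up to at most $C\delta Q$.

**Low modes.** Apply the Pauli bound to the $b$ fields in $Y$. For the product of two $a$ fields, use $a(u_{x',t'})a(u_{x,t})\Psi=-U_t(x)a(u_{x',t'})\Psi$. This gives

$$
\|Y\Psi\|\lesssim\frac{\sqrt Q}{\Lambda^2},\qquad\|Y(\rho)Y(\rho')\Psi\|\lesssim\frac{\ell^4\sqrt Q}{M\Lambda^2}.
$$

The one-body part of $[\zeta,H^+]\Psi$ is $O(X_2/\tau)$. By (18) and $X_3\lesssim\Lambda X_2$, the whole vector obeys

$$
\|[\zeta,H^+]\Psi\|\lesssim\ell^4\Lambda^2M^{-1/2}X_2.
$$

In the double commutator, each $\zeta$ contracts one creation operator and leaves one factor $\psi_\tau$. Since $\|c_\tau\|_1\lesssim1$,

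$$
\int d^2\rho'\,\|[\zeta(\rho),[\zeta(\rho'),H^+]]\Psi\|\lesssim X_2/\tau .
$$

By the Cauchy–Schwarz inequality, both commutators in (23) have expectation $O(\delta Q)$.

The trial state thus obeys $\Omega[\varrho]\le\Omega^++C\delta Q$. Since $\Omega^+\le0$, Lemma 2 gives $Q\lesssim1+\delta Q$, so that $Q\lesssim1$. The equilibrium potential therefore satisfies

$$
\Omega\le\Omega^++C\delta.\tag{25}
$$

Equations (10), (22), and (25) place both the Q2D and the 2D grand potential within $O(\delta)$ of $\Omega^-$. This proves (3) with $\theta=\epsilon^2$. They also give $\|j\|^2\lesssim\delta$. Since $\|\xi_\perp\|\le\|j\|$, the proof of the theorem is complete. ∎

## V. Comparison of Q2D and 2D pressure profiles

In this section the pressures are limits along a common sequence $A\to\infty$, and then $s\to0$. Such sequences exist because the pressures are convex and locally bounded in the chemical potentials. By convexity, (3) also implies convergence of the densities wherever the limiting 2D pressure is differentiable.

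Consider a balanced gas at $T=0$ with $N$ atoms per species, in a harmonic planar trap of frequency $\omega_\perp$. As in Ref. [6], we use the local density approximation. Force balance fixes the total central pressure at $P_0=E_F^2/4\pi$ in either model, where $E_F=\omega_\perp\sqrt{2N}$. Put $\mathcal E=\max(E_F,E_b)$.

Lemma 1 with $e=h+E_b/2$ shows that the pressure vanishes for $\mu\le-E_b/2$. Attraction makes it at least the ideal-gas pressure at the same $\mu$. Both central chemical potentials thus lie in $[-E_b/2,E_F]$.

By convexity, $\partial P/\partial\mu\ge2P_0/3\mathcal E$ above the central value. The two central chemical potentials therefore differ by at most $3\mathcal E/2P_0$ times the right side of (3). Since $\partial P/\partial\mu\lesssim\mathcal E$ by Lemma 2,

$$
\max_\rho\frac{|P_{\rm Q2D}(\rho)-P_{\rm 2D}(\rho)|}{P_0}\le C\Big(\frac{\mathcal E}{E_F}\Big)^4\Big(\frac{\mathcal E}{\omega}\Big)^\theta.\tag{26}
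$$

The whole profile converges at every fixed $E_b/E_F$.

Reference [6] defines the 2D scattering length through the scattering amplitude at a collision energy set by the chemical potential. That prescription changes the 2D value of $\ln E_b$ by $O(\mathcal E/\omega)$ [4,11]. Equation (2) and Lemma 2 give

$$
0\le\frac{\partial P_{\rm 2D}}{\partial\ln E_b}\le\frac{\|\xi\|^2}{8\pi}\lesssim\mathcal E^2.
$$

Hence (3) holds for that prescription as well.

## VI. Kinematic dimensionality at strong interaction

Strong interaction corresponds to $E_b\sim E_F$. The natural scale of the density is then $E_F$, and that of $\|\xi\|^2$ is $E_F^2$.

The first bound in (4) shows that the fraction of transversely excited atoms is $O(E_F/\omega)$. The second concerns the center-of-mass motion of pairs, which Ref. [6] takes as the criterion of 2D kinematics. The part of the contact carried by pairs with an excited center of mass vanishes as a power of $E_F/\omega$.

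The condition $E_b\ll E_F$ proposed in Ref. [7] is therefore not necessary for 2D kinematics. It is sufficient that $E_b$, $E_F$, and $T$ all be small compared with $\hbar\omega_z$. The proof assumes nothing about the phase of the gas, so it covers normal and superfluid states and the transition between them.

The result is asymptotic. We have not evaluated $C$, and our exponent $\theta$ is small, whereas effective-range theory [9–11] suggests $\theta=1$. The theorem thus gives no numerical error bar at $E_F\approx0.6\,\hbar\omega_z$, the value in Ref. [6]. It also does not conflict with the transverse excitations reported at comparable Fermi energies in Ref. [7].

## VII. Conclusion

The equation of state of the 2D zero-range Fermi gas has been derived from that of the harmonically confined 3D gas, with an error that decreases as a power of the confinement frequency. The derivation holds at any coupling and polarization, at zero and nonzero temperature. Within the local density approximation, the pressure profiles converge uniformly. Both atoms and pairs become kinematically 2D while the many-body interaction remains strong. The optimal exponent and numerically useful constants remain to be found.
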